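\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bg}{\bar g}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dvg}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Gap theorems for Poincar\'e-Einstein metrics]{A short proof of the gap
theorems for self-dual and even Poincar\'e-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the obstruction of Gursky, McKeown and Tyrrell to the
existence of self-dual Poincar\'e-Einstein metrics in dimension four. The
Codazzi and Bianchi identities replace the higher-order boundary expansions,
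and a linear eigenvalue problem replaces the Yamabe problem. The resulting
inequality is strict. The same argument improves their topological bound on the
renormalized volume of even metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $\overline X$ be a compact connected four-manifold with interior $X$ and
non-empty boundary $M$. A metric $g_+$ on $X$ is \emph{Poincar\'e-Einstein} if
$\Ric(g_+)=-3g_+$ and $\rho^2g_+$ extends to a metric on $\overline X$ for some
defining function $\rho$ of $M$. The induced conformal class $[g]$ on $M$ is its
\emph{conformal infinity}. As in \cite{GMT}, the extension is assumed to be at
least $C^2$, and $[g]$ to be smooth. By \cite{CDLS} the extension may then be
taken smooth. Each $g\in[g]$ has a defining function $r$ for which
$\bg=r^2g_+$ is smooth on $\overline X$ and, near $M$,
\begin{equation}\label{FG}
\bg=dr^2+g_r,\qquad g_r=g-r^2P+r^3g^{(3)}+O(r^4),
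\end{equation}
where $P$ is the Schouten tensor of $g$ (see \cite{Graham,FG}). In particular,
$M$ is totally geodesic for $\bg$.

We write $R$ for the scalar curvature, $W$ for the Weyl tensor, and
$Y(M,[g])$ for the Yamabe invariant, the infimum of $\int_M R\,dv$ over unit
volume metrics in $[g]$. Our conventions are that $\Delta=\dvg\nabla$, that
$R_{abab}$ is a sectional curvature, and that
$|W|^2=\frac14W_{abcd}W^{abcd}$. The integrals of $|W|^2$ and $|W^\pm|^2$ are
conformally invariant.

\subsection{Self-dual Poincar\'e-Einstein metrics}
Suppose $X$ is oriented and $g_+$ is \emph{self-dual}, i.e., $W^-\equiv0$. The
Atiyah-Patodi-Singer theorem \cite{APS} (see also \cite{Hitchin}) gives
\begin{equation}\label{sig}
\int_X|W^+|^2\,dv=12\pi^2\big(\tau(X)-\eta(M,[g])\big),
\end{equation}
where $\tau$ is the signature and $\eta$ is the eta invariant, with the sign
used in \cite{GMT}. Thus $\tau(X)\ge\eta(M,[g])$.

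Gursky, McKeown and Tyrrell \cite{GMT} strengthened this obstruction under two
sign conditions on the boundary. Following them, orient $M$ so that $\partial_r$
followed by a positive frame of $M$ is a positive frame of $\overline X$. Let
$\mu$ be the volume form of $g$, and set
\[
C_{ijk}=\nabla_kP_{ij}-\nabla_jP_{ik},\qquad
\cC_{ij}=\mu_i{}^{k\ell}C_{jk\ell},\qquad V_{ij}=\nabla^kC_{ijk},
\]
\[
I_0(M,[g])=\limsup_{\epsilon\to0}\int_M
\frac{\langle V,\cC\rangle}{(\epsilon+|\cC|^2)^{2/3}}\,dv_g .
\]
Our main purpose is to give a short proof of the following result. It is
\cite[Theorem 1.2]{GMT}, with $>$ in place of $\ge$ in the conclusion.

\begin{theorem}\label{SDThm}
Let $(X,g_+)$ be an oriented, self-dual Poincar\'e-Einstein four-manifold whose
conformal infinity satisfies

\smallskip
\noindent $(i)$ $I_0(M,[g])\ge0$,

\noindent $(ii)$ $Y(M,[g])>0$.
\smallskip

\noindent If $g_+$ is not hyperbolic, then
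\[
\tau(X)>\eta(M,[g])+\tfrac13\chi(X).
\]
\end{theorem}

We keep the main idea of \cite{GMT}, which is to use a regularization of
$|r^{-1}W^+_{\bg}|^{1/3}$ as a test function. That idea adapts the work of
Gursky \cite{Gursky} and Gursky-LeBrun \cite{GL} on the modified scalar
curvature $R-2\sqrt6|W^+|$ of closed manifolds. The proof is shortened in three
ways.

First, the boundary term is found in \cite[Sections 6 and 7]{GMT} by computing
the $r^4$ term of $g_r$ and expanding every component of $W^\pm$ to second
order. We obtain it in a few lines from one component of the Bianchi identity,
using only the term $-r^2P$ in \eqref{FG}. The same component gives the refined
Kato inequality. Second, the Euler characteristic is estimated in \cite{GMT} by
solving a sequence of subcritical Yamabe equations. We solve one linear
equation, which gives a conformal metric with $R=t|W^+|$ for a constant
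$0<t\le2\sqrt6$. Tuning a parameter until a principal eigenvalue vanishes is a
familiar device; Wang and Wei \cite{WW} recently used it, for a different family
of operators, to reprove Gursky's inequality for closed four-manifolds with
$b_1>0$. Third, we never transform the tensorial Weitzenb\"ock formula to $\bg$,
but only the scalar inequality it implies.

\subsection{Even Poincar\'e-Einstein metrics}
The metric $g_+$ is \emph{even} if $g^{(3)}=0$. All odd Taylor coefficients of
$g_r$ then vanish \cite{Graham,FG}. By Anderson's formula \cite{Anderson}, the
renormalized volume of any Poincar\'e-Einstein four-manifold is
\begin{equation}\label{AV}
\cV=\frac43\pi^2\chi(X)-\frac16\int_X|W|^2\,dv .
\end{equation}
Let $Y_1$ be the infimum of $\int_XR\,dv+2\oint_MH\,dA$ over unit volume metrics
conformal to $\bg$, where $H$ is the mean curvature. Applying our argument to
the double of $\overline X$ gives the following.

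\begin{theorem}\label{EvenThm}
Let $(X,g_+)$ be an even Poincar\'e-Einstein four-manifold with $Y(M,[g])>0$.
If $g_+$ is not hyperbolic, then
\[
\cV<\frac49\pi^2\chi(X)\qquad\text{and}\qquad
\cV\le\frac43\pi^2\chi(X)-\frac1{144}Y_1^2 .
\]
\end{theorem}

The first inequality improves the bound $\cV\le\frac23\pi^2\chi(X)$ of
\cite[Theorem 1.7]{GMT} when $\chi(X)\ge0$; when $\chi(X)<0$ that bound is
immediate from \eqref{AV}. The second is equivalent to
\cite[Proposition 5.1]{GMT}. For oriented $X$, Chang and Ge
\cite[Theorem 1.1]{CG} proved that $Y_1^2\ge2\sqrt6\,Y(M,[g])^{3/2}$, so it
yields
\[
\cV\le\frac43\pi^2\chi(X)-\frac{\sqrt6}{72}\,Y(M,[g])^{3/2}.
\]
The coefficient printed in \cite{GMT} is $\sqrt6/2$, which we do not claim. The
factor of $36$ arises because $Y_1$ is normalized there to be one sixth of the
invariant in \cite{CG}.

\subsection{Organization of the paper}
Section \ref{EigSec} treats the eigenvalue problem, and Section \ref{WSec}
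constructs the test function. Theorem \ref{SDThm} is proved in Section
\ref{SDSec} and Theorem \ref{EvenThm} in Section \ref{EvenSec}. Section
\ref{CISec} is not needed for either proof. There we verify directly that $I_0$
is conformally invariant, and show that it is always finite.

\section{An estimate of the Euler characteristic}\label{EigSec}

For a compact oriented Riemannian four-manifold $(N,h)$ and $t\in\mathbb R$, let
\[
Q_t[\phi]=\int_N\Big(6|\nabla\phi|^2+(R-t|W^+|)\phi^2\Big)dv,\qquad
\lambda(t)=\inf_{\|\phi\|_{L^2}=1}Q_t[\phi].
\]
Thus $\lambda(t)$ is the lowest Neumann eigenvalue of $-6\Delta+R-t|W^+|$. It is
a Lipschitz function of $t$. Note that $Q_0$ and $\lambda(0)$ do not require an
orientation.

\begin{lemma}\label{EigLemma}
Let $N$ be connected, with totally geodesic or empty boundary, and suppose that
$W^+$ vanishes at some point. If $\lambda(0)>0\ge\lambda(2\sqrt6)$, then
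\begin{equation}\label{chi}
8\pi^2\chi(N)<\int_N\big(|W|^2+|W^+|^2\big)\,dv .
\end{equation}
\end{lemma}

\begin{proof}
Choose $t\in(0,2\sqrt6]$ with $\lambda(t)=0$. Since $|W^+|$ is Lipschitz, the
first eigenfunction $\phi$ lies in $C^{2,\alpha}(N)$, is positive up to the
boundary, and solves
\[
-6\Delta\phi+R\phi=t|W^+|\phi,\qquad \partial_\nu\phi|_{\partial N}=0,
\]
where $\nu$ is the outward normal. Therefore $\tilde h=\phi^2h$ has totally
geodesic boundary and scalar curvature
\[
\tilde R=t\phi^{-2}|W^+|_h=t|\tilde W^+|_{\tilde h}.
\]
The Chern-Gauss-Bonnet formula holds for $C^2$ metrics, and for $\tilde h$ it has
no boundary term. With $\tilde B$ the trace-free Ricci tensor, it reads
\[
8\pi^2\chi(N)=\int_N\Big(|\tilde W|^2+\frac{t^2}{24}|\tilde W^+|^2
-\frac12|\tilde B|^2\Big)dv_{\tilde h}.
\]
As $t^2\le24$, this gives \eqref{chi} with $\le$ in place of $<$.

If equality held, then $\tilde B=0$. The set
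$\{W^+\ne0\}=\{\tilde R>0\}$ is non-empty because
$\lambda(0)\ne\lambda(2\sqrt6)$. On it $\phi$ is smooth, so $\tilde R$ is locally
constant there by Schur's lemma. By continuity of $\tilde R$, any component of
this set is then closed as well as open, and so equals $N$. This contradicts the
vanishing of $W^+$ at some point.
\end{proof}

The hypothesis $Y(M,[g])>0$ will enter only through a theorem of Qing
\cite{Qing} (see also \cite[Theorem 2.2]{CQY}), as it does in \cite{GMT}:
\emph{if $Y(M,[g])>0$, then $g_+$ has a conformal compactification with positive
scalar curvature and totally geodesic boundary.} Since $Q_0$ is conformally
covariant among metrics with minimal boundary, it follows that
\begin{equation}\label{Qing}
Y(M,[g])>0\quad\Longrightarrow\quad
Y_1>0\ \text{ and }\ \lambda(0)>0\ \text{ on }(\overline X,\bg).
\end{equation}

\section{A Weitzenb\"ock inequality}\label{WSec}

The next proposition supplies the remaining hypotheses of Lemma \ref{EigLemma}.

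\begin{proposition}\label{WProp}
Let $(N,h)$ be a compact oriented Riemannian four-manifold. Let $r$ be a smooth
function whose zero set is either $\partial N$ or, if $N$ is closed, a
hypersurface, with $dr\ne0$ there. Suppose $g_+=r^{-2}h$ is Einstein where
$r\ne0$.

\smallskip
\noindent $(i)$ $W_h^+$ vanishes on $\{r=0\}$, and $Z=r^{-1}W_h^+$ is smooth on
$N$ and satisfies $\nabla^aZ_{abcd}=0$ with respect to $h$.

\smallskip
\noindent $(ii)$ If $Z\not\equiv0$ and
\begin{equation}\label{bdy}
\liminf_{\epsilon\to0}\oint_{\partial N}
\frac{\partial_\nu|Z|^2}{(\epsilon+|Z|^2)^{2/3}}\,dA\le0,
\end{equation}
then $\lambda(2\sqrt6)\le0$.
\end{proposition}

Part $(i)$ goes back to Penrose \cite{Penrose}. We begin with some algebra. Let
$Z$ be any tensor field with the symmetries of $W^+$, and let $e_0,\dots,e_3$ be
a positive orthonormal frame at a point. The indices $i,j,k,\ell,m$ run from $1$
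to $3$, repeated indices are summed, and $\mu_{ijk}$ is the permutation symbol.
Put
\[
E_{ij}=Z_{0i0j},\qquad T_{aij}=\nabla_aZ_{0i0j}\quad(0\le a\le3);
\]
both are symmetric in $i,j$. Self-duality means that
$Z_{jkcd}=\mu_{jkm}Z_{0mcd}$, so $E$ determines $Z$, and
\begin{equation}\label{alg}
Z_{0ijk}=\mu_{jkm}E_{mi},\qquad |Z|^2=4E_{ij}E_{ij}.
\end{equation}
The same relations hold between $\nabla_aZ$ and $T_{aij}$. If
$\nabla^aZ_{abcd}=0$, then the component $(b,c,d)=(j,0,i)$ of this equation is
\begin{equation}\label{curl}
T_{0ij}=\nabla_kZ_{0ijk}=\mu_{jkm}T_{kmi}.
\end{equation}
This gives a quick proof of the refined Kato inequality of \cite{GL,CGH}.

\begin{lemma}\label{Kato}
If $\nabla^aZ_{abcd}=0$, then $|\nabla Z|^2\ge\frac53|\nabla|Z||^2$ wherever
$Z\ne0$.
\end{lemma}

\begin{proof}
Let $\alpha=T_{kmi}T_{kmi}$ and $\beta=T_{kmi}T_{mki}$. Then
\[
0\le\sum_{k,m,i}(T_{kmi}+T_{mik}+T_{ikm})^2=3\alpha+6\beta,
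\]
so \eqref{curl} gives $T_{0ij}T_{0ij}=\alpha-\beta\le\frac32\alpha$. Hence
\[
|\nabla Z|^2=4(T_{0ij}T_{0ij}+\alpha)\ge\tfrac53|\nabla_0Z|^2
\ge\tfrac53(e_0|Z|)^2 .
\]
Now choose $e_0$ in the direction of $\nabla|Z|$.
\end{proof}

\begin{proof}[The proof of Proposition \ref{WProp}]
$(i)$ Let $U=W^+_{g_+}=r^{-2}W_h^+$. Since $g_+$ is Einstein, the second Bianchi
identity gives $\dvg_{g_+}U=0$. Write $h=e^{2w}g_+$, with $w=\log|r|$, and raise
indices with $h$. The transformation law for the connection and the symmetries
of $U$ give
\[
\nabla^aU_{abcd}
=\nabla^aw\,\big({-U_{abcd}}+U_{bacd}+U_{cbad}+U_{dbca}\big)
=-\nabla^aw\;U_{abcd}.
\]
Thus $Z=rU$ is divergence-free where $r\ne0$. Equivalently,
\[
r\,\nabla^a(W_h^+)_{abcd}=\nabla^ar\,(W_h^+)_{abcd},
\]
and this holds on all of $N$ by continuity. At a zero of $r$, take $e_0$ along
$\nabla r$. Then $(W_h^+)_{0bcd}=0$, so $W_h^+=0$ by \eqref{alg}. Therefore $Z$
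is smooth, and it is divergence-free everywhere.

\smallskip
$(ii)$ Derdzi\'nski's Weitzenb\"ock formula (\cite{Derdzinski};
\cite[16.73]{Besse}) states that every oriented Einstein four-manifold satisfies
\[
\tfrac12\Delta|W^+|^2=|\nabla W^+|^2+\tfrac12R|W^+|^2-18\det W^+ .
\]
Here $18\det W^+\le\sqrt6|W^+|^3$, because $W^+$ is a trace-free symmetric
endomorphism of a three-dimensional space. Apply this and Lemma \ref{Kato} to
$g_+$. As in \cite{GL}, where $s=|W^+_{g_+}|_{g_+}$ is positive we get
\[
6\Delta s^{1/3}=2s^{-5/3}\big(s\Delta s-\tfrac23|\nabla s|^2\big)
\ge(R-2\sqrt6\,s)\,s^{1/3},
\]
with all quantities referring to $g_+$. In other words, $D_{g_+}s^{1/3}\le0$ for
the operator $D=-6\Delta+R-2\sqrt6|W^+|$. This operator transforms like the
conformal Laplacian: $D_{g_+}(|r|f)=|r|^3D_hf$. Since $s=|r|^3|Z|_h$, we conclude
that $f=|Z|_h^{1/3}$ satisfies $D_hf\le0$. From now on we use the metric $h$, and
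write this as
\[
6\Delta f\ge qf\quad\text{where }r\ne0\text{ and }Z\neq0,\qquad
q=R-2\sqrt6|W^+|.
\]

The function $f_\epsilon=(\epsilon+|Z|^2)^{1/6}$ is smooth on $N$. It equals
$F(f)$, where $F(x)=(\epsilon+x^6)^{1/6}$ is convex and increasing for $x\ge0$.
Hence, on the same set,
\[
6f_\epsilon\Delta f_\epsilon\ge f_\epsilon F'(f)\,qf=qf^6f_\epsilon^{-4}.
\]
At an interior zero of $Z$ the right side vanishes and $f_\epsilon$ has a
minimum, so the inequality holds there too. By continuity it holds on all of
$N$. As $f^6=f_\epsilon^6-\epsilon$ and $f_\epsilon^6\ge\epsilon$, it says that
\[
f_\epsilon D_hf_\epsilon\le\epsilon\,qf_\epsilon^{-4}\le\epsilon^{1/3}\max|q|.
\]
Integrating by parts, and using
$6f_\epsilon\partial_\nu f_\epsilon=f_\epsilon^{-4}\partial_\nu|Z|^2$, we obtain
\[
\lambda(2\sqrt6)\int_Nf_\epsilon^2\,dv\le Q_{2\sqrt6}[f_\epsilon]
\le\oint_{\partial N}\frac{\partial_\nu|Z|^2}{(\epsilon+|Z|^2)^{2/3}}\,dA
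+O(\epsilon^{1/3}).
\]
Since $\int_Nf_\epsilon^2\,dv\to\int_N|Z|^{2/3}dv>0$, the result follows from
\eqref{bdy}.
\end{proof}

\section{The proof of Theorem \ref{SDThm}}\label{SDSec}

\begin{proof}[The proof of Theorem \ref{SDThm}]
Take $(N,h)=(\overline X,\bg)$ and $Z=r^{-1}W^+_{\bg}$. Since $g_+$ is self-dual
and not hyperbolic, $Z\not\equiv0$.

\begin{claim}\label{BClaim}
Along $M$ we have $|Z|^2=|\cC|^2$ and $\partial_r|Z|^2=4\langle V,\cC\rangle$.
\end{claim}

Since $\nu=-\partial_r$, the claim shows that the left side of \eqref{bdy} equals
$-4I_0(M,[g])\le0$. By Proposition \ref{WProp}, $W^+_{\bg}$ vanishes on $M$ and
$\lambda(2\sqrt6)\le0$. By \eqref{Qing}, $\lambda(0)>0$. Lemma \ref{EigLemma} and
\eqref{sig} now give
\[
8\pi^2\chi(X)<2\int_X|W^+|^2\,dv=24\pi^2\big(\tau(X)-\eta(M,[g])\big).\qedhere
\]
\end{proof}

\begin{proof}[The proof of Claim \ref{BClaim}]
Take $e_0=\partial_r$. By \eqref{FG}, the level sets of $r$ have second
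fundamental form $A=\frac12\partial_rg_r=-rP+O(r^2)$. The Codazzi equation gives
\[
\bar R_{0ijk}=\nabla_kA_{ij}-\nabla_jA_{ik}=-rC_{ijk}+O(r^2).
\]
As $C$ is trace-free, the Ricci components $\bar R_{0j}$ are $O(r^2)$, so
$(W_{\bg})_{0ijk}=-rC_{ijk}+O(r^2)$. Because $W=W^+$, this means that
$Z_{0ijk}=-C_{ijk}$ along $M$. Since $M$ is totally geodesic, we may
differentiate this identity tangentially using the connection of $g$. Then
\eqref{alg} and \eqref{curl} become
\[
E_{ij}=-\tfrac12\cC_{ij},\qquad T_{0ij}=-\nabla^kC_{ijk}=-V_{ij}.
\]
Therefore $|Z|^2=4E_{ij}E_{ij}=|\cC|^2$ and
$\partial_r|Z|^2=8E_{ij}T_{0ij}=4\langle V,\cC\rangle$.
\end{proof}

\section{The proof of Theorem \ref{EvenThm}}\label{EvenSec}

Doubles of Poincar\'e-Einstein manifolds were used in \cite{CQY}. For an even
metric the doubled metric is smooth, and the argument becomes the one of
\cite{Gursky} for closed manifolds.

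\begin{proof}[The proof of Theorem \ref{EvenThm}]
Let $N$ be the double of $\overline X$, or the double of its orientation cover
if $X$ is not orientable, and orient $N$. Extend $r$ to $N$ as an odd function.
By evenness, $\bg$ lifts to a smooth metric $h$ on $N$, equal to $dr^2+g_{|r|}$
near $\{r=0\}$. We have $\overline X=N/G$, where $G$ is a group of isometries of
order $2$ or $4$ containing the reflection in $\{r=0\}$. Moreover,
\[
\chi(N)=|G|\,\chi(X),\qquad
2\int_N|W^+|^2\,dv=\int_N|W|^2\,dv=|G|\int_X|W|^2\,dv>0,
\]
since the reflection reverses orientation. As $\partial N$ is empty, Proposition
\ref{WProp} shows that $\lambda(2\sqrt6)\le0$ on $N$, and that $W^+$ vanishes on
$\{r=0\}$.

Given a positive function $\phi\in C^1(N)$, regard
$\psi=\big(\sum_{\gamma\in G}(\phi\circ\gamma)^2\big)^{1/2}$ as a function on
$\overline X$. By the Cauchy-Schwarz inequality,
$|\nabla\psi|^2\le\sum_\gamma|\nabla(\phi\circ\gamma)|^2$, so
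\[
Q_0^{\overline X}[\psi]\le Q_0^N[\phi],\qquad
\int_X\psi^2\,dv_{\bg}=\int_N\phi^2\,dv_h .
\]
Taking $\phi$ to be the first eigenfunction for $t=0$, we see from \eqref{Qing}
that $\lambda(0)>0$ on $N$. Lemma \ref{EigLemma} then gives
\[
8\pi^2\chi(X)<\frac32\int_X|W|^2\,dv .
\]
Taking instead the first eigenfunction for $t=2\sqrt6$, and using
$|W^+|\le|W|$, we get
\[
Y_1\|\psi\|_{L^4}^2\le Q_0^N[\phi]\le2\sqrt6\int_X|W|\psi^2\,dv_{\bg}
\le2\sqrt6\,\|W\|_{L^2(X)}\|\psi\|_{L^4}^2 .
\]
Thus $Y_1^2\le24\int_X|W|^2\,dv$. Substituting these two estimates into
\eqref{AV} proves the theorem.
\end{proof}

\section{A conformal invariant in dimension three}\label{CISec}

The pointwise laws below are \cite[Theorem 1.1]{GMT}, where they are derived
from a formal self-dual filling. Convergence of the integral is a hypothesis
there.

\begin{proposition}
Let $(M,g)$ be an oriented Riemannian three-manifold and $\tilde g=e^{2w}g$. Then
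\[
|\tilde\cC|^2_{\tilde g}=e^{-6w}|\cC|^2_g,\qquad
\langle\tilde V,\tilde\cC\rangle_{\tilde g}=e^{-7w}\langle V,\cC\rangle_g .
\]
If $M$ is closed, then
\[
I_0(M,[g])=\int_{\{\cC\ne0\}}\frac{\langle V,\cC\rangle}{|\cC|^{4/3}}\,dv_g .
\]
This integral converges absolutely and is conformally invariant.
\end{proposition}

\begin{proof}
The Cotton tensor $C_{ijk}$ is conformally invariant. Hence
$\tilde\cC_{ij}=e^{-w}\cC_{ij}$, and the transformation law for the connection
gives
\[
\tilde V_{ij}=e^{-2w}\big(V_{ij}-(C_{ijk}+C_{jik})\nabla^kw\big).
\]
Now $C_{ijk}\cC_{ij}=\frac12\mu_{mjk}\cC_{mi}\cC_{ij}=0$, because $\cC^2$ is
symmetric. This proves the pointwise laws.

If $M$ is closed, put $\sigma=\epsilon+|\cC|^2$ and integrate by parts:
\begin{align*}
\int_M|\cC|^{1/3}|\Delta\cC|
&\ge-\int_M\sigma^{-1/3}\langle\cC,\Delta\cC\rangle\\
&=\int_M\Big(\sigma^{-1/3}|\nabla\cC|^2
-\tfrac23\sigma^{-4/3}|\langle\cC,\nabla\cC\rangle|^2\Big)
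\ge\frac13\int_M\sigma^{-1/3}|\nabla\cC|^2 .
\end{align*}
Letting $\epsilon\to0$ shows that $|\cC|^{-1/3}|\nabla\cC|$ is square integrable
on $\{\cC\ne0\}$. A constant multiple of this function dominates
$|\langle V,\cC\rangle|\,|\cC|^{-4/3}$. The formula for $I_0$ follows by dominated
convergence, and its invariance follows from the pointwise laws.
\end{proof}

\end{document}
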